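\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\bm{1}}
\newcommand{\ve}{\bm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
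\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Edge universality without Hermitization]{Edge universality for non-Hermitian random matrices without Hermitization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Ginibre ensemble, Edge universality, Lindeberg replacement}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Schr\"oder proved that, near the unit circle, the eigenvalues of a large real or complex matrix with centred i.i.d.\ entries have the same local statistics as in the Gaussian case. We give a short and elementary proof of this theorem, including the polynomial rate of convergence. The proof works directly with the non-Hermitian resolvent. It needs no local law, no supersymmetry and no input from the literature on the least singular value.
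\end{abstract}

\maketitle

\section{Introduction}

The extreme eigenvalues of a Wigner matrix with light-tailed entries follow the Tracy-Widom law, regardless of the entry distribution~\cite{Sos}. This is one of the more accessible universality theorems. At the edge a single entry has so little influence that a direct comparison with the Gaussian ensemble succeeds with only two matching moments~\cite{EYY}.

For an \(n\times n\) matrix \(X\) with i.i.d.\ centred entries of variance \(1/n\) and no symmetry, the spectrum fills the unit disc, and the edge is the unit circle. The correlation functions in the Gaussian case, the \emph{Ginibre ensemble}, are known explicitly~\cite{Gin,BS}. Tao and Vu~\cite{TV15} proved their universality under a four moment matching condition. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} removed this condition at the edge. Their result has since been extended to sparse~\cite{He} and deformed~\cite{CCEJ} matrices, and the bulk has also been treated, see e.g.~\cite{MO,DY}.

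In this paper we give a new proof of the main theorem of~\cite{CES}. It treats real and complex matrices together and applies to discrete entry distributions without change. The comparison with the Ginibre ensemble uses only textbook tools: the inequalities of Burkholder, Paley-Zygmund and Harnack, and Jensen's formula.

To our knowledge, all previous proofs use Girko's Hermitization~\cite{Gir}, which expresses \(\log\abs{\det(X-z)}\) through the singular values of \(X-z\). In~\cite{CES} this route requires three substantial inputs. The first is the optimal isotropic local law at a cusp of the symmetrized singular value density~\cite{AEK}. The second is a lower tail bound on the least singular value of the shifted Ginibre matrix, obtained by supersymmetric methods~\cite{CES2}. The third, needed for entries without a density, is the invertibility estimate of~\cite{TV10}. These inputs then enter two Green function comparison arguments.

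Our proof replaces them by three short arguments about \(R=(z-X)^{-1}\) and the characteristic polynomial. The first shows that, for \(z\) away from the origin, the off-diagonal entries of \(R\) are essentially bounded by \(\norm{R}_\HS/n\), \emph{however large this norm may be}. The reason is that a column of \(R\) lies in a two-dimensional space which is independent of any prescribed row of \(X\). This observation is in the spirit of the geometric approach to delocalization in~\cite{RV,NV}. It means that a cutoff on the single quantity \(\norm{R}_\HS\) controls the effect of changing an entry of \(X\). We can therefore run the Lindeberg replacement with a cutoff, as in~\cite{TV11}, with no a priori bound on \(R\). The third order errors add up to about \(n^2(n^{-3/2}\norm{R}_\HS)^3\), so two matching moments suffice if \(\norm{R}_\HS\ll n^{5/6}\).

The second argument verifies this condition at the edge, where \(\norm{R}_\HS\) is typically of order \(n^{3/4}\). By the comparison just described, only the Gaussian case has to be checked. There we use the Hessenberg recursion of Krishnapur and Vir\'ag~\cite{KV}, which was also applied to log-determinants in~\cite{TV15}. Iterating a two-dimensional Gaussian integral along this recursion gives the tail bound that takes the place of~\cite{CES2}.

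The third argument controls the logarithmic singularities. An upper bound on the characteristic polynomial follows from the orthogonality of its coefficients, as in~\cite{BCG}. A lower bound is then needed at one point only, an idea familiar from the theory of random polynomials~\cite{DNV}. We take this point slightly outside the unit disc and transfer the bound from the Gaussian case by applying the same comparison repeatedly. A related comparison of small probabilities for Wigner matrices appears in~\cite{EX}.

\subsection*{Notations and conventions}
We write \(\ve_1,\dots,\ve_n\) for the standard basis, \(\norm{\cdot}\) for the Euclidean norm, \(\norm{A}_\HS^2=\sum_{ab}\abs{A_{ab}}^2\), and \(\norm{Y}_p=(\E\abs{Y}^p)^{1/p}\). Integrals over subsets of \(\CC^k\) are with respect to Lebesgue measure. The implicit constants in \(\lesssim\) and \(\cO(\cdot)\) may depend on the constants in Assumption~\ref{as:mom} and on parameters that are kept fixed, and \(n\) is large depending on the same data. An event holds \emph{with very high probability} if its complement has probability \(\cO(n^{-D})\) for every fixed \(D\). By the inequalities of Burkholder and Minkowski, complex martingale differences \(Y_j\) satisfy
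\begin{equation}\label{eq:burk}
\norm[\Big]{\sum_j Y_j}_p^2\lesssim\sum_j\norm{Y_j}_p^2\qquad\text{for every fixed } p\ge 2.
\end{equation}

\section{Model and main results}

Let \(\FF=\RR\) or \(\FF=\CC\). An \emph{i.i.d.\ matrix} is an \(n\times n\) matrix \(X\) whose entries \(x_{ab}\) are independent copies of \(n^{-1/2}\chi\), where \(\chi\) takes values in \(\FF\).

\begin{assumption}\label{as:mom}
We have \(\E\chi=0\) and \(\E\abs{\chi}^2=1\), and also \(\E\chi^2=0\) if \(\FF=\CC\). For every integer \(p\ge1\) there is a constant \(C_p\) with \(\E\abs{\chi}^p\le C_p\).
\end{assumption}

If \(\chi\) is a standard real or complex Gaussian, we obtain the Ginibre matrix, denoted by \(\wt X\). We take the constants \(C_p\) large enough to cover this case.

Let \(\sigma_1,\dots,\sigma_n\) be the eigenvalues of \(X\). The \emph{\(k\)-point correlation function} \(p_k^{(n)}\), in general a measure, is defined by
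\[
\int_{\CC^k}F(\bm z)\,p_k^{(n)}(\bm z)\dd\bm z=\frac{(n-k)!}{n!}\E\sum_{i_1,\dots,i_k\text{ distinct}}F(\sigma_{i_1},\dots,\sigma_{i_k}).
\]
For fixed \(\bm z\in\CC^k\) we denote by \(p_{\bm z}^{(\infty,\Gin(\FF))}(\bm w)\) the vague limit of \(p_k^{(n)}(\bm z+\bm w/\sqrt n)\) for the Ginibre matrix. It is determinantal in the complex case. In the real case it is given by Pfaffians and may have singular parts, which come from real eigenvalues and conjugate pairs~\cite{BS}.

\begin{theorem}[Edge universality]\label{thm:main}
Let \(X\) be an i.i.d.\ matrix satisfying Assumption~\ref{as:mom}. Fix \(k\ge1\), points \(z_1,\dots,z_k\) on the unit circle, and a disc \(B=\{w\in\CC:\abs{w}<r\}\). Then every smooth \(F\colon\CC^k\to\CC\) supported in \(B^k\) satisfies
\[
\abs*{\int_{\CC^k}F(\bm w)\Bigl[p_k^{(n)}\Bigl(\bm z+\frac{\bm w}{\sqrt n}\Bigr)-p_{\bm z}^{(\infty,\Gin(\FF))}(\bm w)\Bigr]\dd\bm w}\lesssim n^{-1/60}\norm{F}_{C^{2k}}.
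\]
\end{theorem}

\begin{remark}
This contains~\cite[Theorem 1]{CES}, where the error is \(\cO(n^{-c})\) with \(c\) depending on \(k\) and with a constant depending on \(\norm{F}_{C^{2k+1}}\). We have not optimized the exponent. The prefactor \(\binom nk^{-1}\) used in~\cite{CES} to define \(p_k^{(n)}\) changes both terms by the same constant factor.
\end{remark}

\subsection{Proof strategy}
We work in a class of ensembles that is closed under exchanging entries. Let \(\cX\) be the set of \(n\times n\) random matrices over \(\FF\) with independent entries \(n^{-1/2}\chi_{ab}\), where each \(\chi_{ab}\) satisfies Assumption~\ref{as:mom} with the given constants \(C_p\). In the last row we also allow \(\chi_{nb}=0\); this only serves to avoid the formulas for real Ginibre matrices of odd size. All estimates are uniform over \(\cX\).

For \(z\ne0\) we follow the two quantities
\[
u(z):=\log\abs{\det(1-X/z)},\qquad s(z):=n^{-8/5}\norm{R(z)}_\HS^2,\qquad\text{where } R(z):=(z-X)^{-1}.
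\]
If \(z\) is an eigenvalue, we set \(u(z)=-\infty\) and \(s(z)=\infty\). The function \(u\) determines the spectrum, since in the sense of distributions
\begin{equation}\label{eq:green}
\frac1{2\pi}\Delta u=\sum_i\delta_{\sigma_i}\qquad\text{on }\CC\setminus\{0\}.
\end{equation}
The function \(s\) serves as a cutoff at \(\norm{R}_\HS\approx n^{4/5}\), a level between \(n^{3/4}\) and \(n^{5/6}\).

Given points \(z_1,\dots,z_k\), put \(V(X):=(u(z_j),s(z_j))_{j=1}^k\). For a function \(\Phi\) on \(\RR^{2k}\) we set \(\Phi(V(X)):=0\) if some \(z_j\) is an eigenvalue. Let \(N_\Phi\subset\RR^{2k}\) be the set of points within distance \(1\) of \(\supp\nabla\Phi\), in the maximum norm.

\begin{proposition}[Two moment comparison]\label{prop:swap}
Fix \(k,L,D\). Let \(\abs{z_1},\dots,\abs{z_k}\ge1/2\), and let \(\Phi(u_1,s_1,\dots,u_k,s_k)\) be a smooth function that vanishes whenever \(\max_j s_j\ge L\). The points and the function may depend on \(n\). Then for all \(X,X'\in\cX\) we have
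\[
\abs{\E\Phi(V(X))-\E\Phi(V(X'))}\lesssim\norm{\Phi}_{C^3}\bigl(n^{-1/12}q+n^{-D}\bigr),\qquad q:=\sup_{Y\in\cX}\Prob(V(Y)\in N_\Phi).
\]
\end{proposition}

The next proposition is the point where the edge differs from the bulk.

\begin{proposition}[Gaussian estimates]\label{prop:gauss}
Fix \(r>0\) and \(0<\epsilon<1/2\). For the real or complex Ginibre matrix the following bounds hold uniformly in \(z\).
\begin{enumerate}
\item[(a)] If \(\abs[\big]{\abs z-1}\le rn^{-1/2}\), then \(\Prob(s(z)>1)\lesssim n^{-1/25}\).
\item[(b)] If \(\abs z=1+n^{-1/2+\epsilon}\), then \(s(z)\le1\) and \(\abs{u(z)}\le n^\epsilon\) with very high probability.
\end{enumerate}
\end{proposition}

We prove these two propositions in Sections~\ref{sec:swap} and~\ref{sec:gauss}, and combine them in Section~\ref{sec:univ}. Since Theorem~\ref{thm:main} refers to the limit \(p^{(\infty,\Gin(\FF))}_{\bm z}\), any proof also needs a rate of convergence for the Ginibre ensemble itself. This routine consequence of the explicit formulas is left implicit in~\cite{CES}; we include it in Appendix~\ref{app:gin}.

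\section{Comparison of log-determinants}\label{sec:swap}

We first bound the entries, rows and columns of \(R=R(z)\) in terms of \(\norm{R}_\HS\).

\begin{lemma}\label{lem:entries}
Let \(X\) have independent centred entries with \(\E\abs{\sqrt n x_{ab}}^p\le C_p\) for all \(p\). Let \(z\in\CC\) and fix \(\xi>0\). With very high probability, either \(z\) is an eigenvalue of \(X\), or for all \(a,b\) we have
\begin{align}
\abs{zR_{ab}-\delta_{ab}}&\le n^{\xi-1/2}\min\bigl\{\norm{R\ve_b},\norm{R^T\ve_a}\bigr\},\label{eq:entry}\\
\max\bigl\{\norm{zR\ve_a-\ve_a},\norm{zR^T\ve_a-\ve_a}\bigr\}&\le n^{\xi-1/2}\norm{R}_\HS.\label{eq:column}
\end{align}
\end{lemma}

\begin{proof}
Let \(W\subset\CC^n\) be the kernel of the matrix obtained from \(z-X\) by deleting rows \(a\) and \(b\). It is independent of the \(a\)-th row of \(X\). If \(z-X\) is invertible, then \(\dim W\le2\) and \(R\ve_b\in W\).

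Condition on the undeleted rows and assume \(\dim W\le 2\). By~\eqref{eq:burk}, each vector \(\bm v\) of an orthonormal basis of \(W\) satisfies \(\norm{\sum_cx_{ac}v_c}_p\lesssim n^{-1/2}\) for every fixed \(p\). By Markov's inequality, with very high probability \(\abs{\sum_cx_{ac}v_c}\le n^{\xi-1/2}\norm{\bm v}\) holds simultaneously for all \(\bm v\in W\). For \(\bm v=R\ve_b\) the sum equals \((XR)_{ab}=zR_{ab}-\delta_{ab}\). Together with the same argument for \(X^T\) and a union bound, this proves~\eqref{eq:entry}. Squaring~\eqref{eq:entry} and summing over one of the two indices gives~\eqref{eq:column}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
We may assume \(\norm{\Phi}_{C^3}\le1\). We pass from \(X\) to \(X'\) by replacing one entry at a time; all intermediate matrices belong to \(\cX\). Consider the step at position \((a,b)\). The two matrices are \(Y_x\) and \(Y_{x'}\), where \(Y_x:=Y+x\ve_a\ve_b^T\), the \((a,b)\) entry of \(Y\) is zero, and \(x,x'\) are independent of \(Y\).

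Set \(\xi:=10^{-3}\) and \(\psi:=n^{3\xi}(n^{-1/5}+\delta_{ab})\). We call a matrix \emph{regular} if at each of the points \(z_1,\dots,z_k\) it satisfies
\begin{equation}\label{eq:regular}
s\le L+1,\qquad \abs{R_{ba}}\le\psi,\qquad n^{-4/5}\norm{R\ve_a}\norm{R^T\ve_b}\le\psi.
\end{equation}
If \(s\le L+1\), then~\eqref{eq:column} bounds the norms of the rows and columns of \(R\) by \(\cO(n^{\xi+3/10})\), and~\eqref{eq:entry} then gives \(\abs{R_{ba}}\lesssim\delta_{ab}+n^{2\xi-1/5}\). Hence, with very high probability, for each of \(Y,Y_x,Y_{x'}\) the first condition in~\eqref{eq:regular} implies the other two.

Adding \(t\ve_a\ve_b^T\) to a matrix changes \(u\) and \(R\) according to the rank one formulas
\[
u\mapsto u+\log\abs{1-tR_{ba}},\qquad R\mapsto R+\frac{t}{1-tR_{ba}}R\ve_a\ve_b^TR,
\]
and \(\norm{R\ve_a\ve_b^TR}_\HS=\norm{R\ve_a}\norm{R^T\ve_b}\). For a regular matrix \(A\) and \(\abs t\le n^{-1/3}\) we have \(\abs{t}\psi=o(1)\), and therefore
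\begin{equation}\label{eq:deriv}
\abs{\partial^mV(A+t\ve_a\ve_b^T)}\lesssim\psi^m,\qquad m=1,2,3,
\end{equation}
where \(\partial^m\) is any derivative of order \(m\) in \(\Re t,\Im t\). In particular, \(V\) changes only by \(o(1)\) in this range of \(t\).

Let \(\mathcal G\) be the event that \(Y\) is regular. We claim that with very high probability
\begin{equation}\label{eq:cut}
\Phi(V(Y_x))=\one_{\mathcal G}\,\Phi(V(Y_x)).
\end{equation}
Indeed, we may assume \(\abs x\le n^{-1/3}\). If the left side is non-zero, then \(Y_x\) has \(s(z_j)<L\) for all \(j\), so it is regular. By~\eqref{eq:deriv} for \(A=Y_x\), the matrix \(Y=Y_x-x\ve_a\ve_b^T\) has \(s(z_j)\le L+1\) for all \(j\), so it is regular too.

Put \(d:=3\) if \(a<n\) and \(d:=2\) if \(a=n\). The joint moments of \(\Re x,\Im x\) of order less than \(d\) agree with those of \(\Re x',\Im x'\). On \(\mathcal G\), let \(T\) be the Taylor polynomial of degree \(d-1\) of \(t\mapsto\Phi(V(Y_t))\) at zero. Let \(\mathcal A\subset\mathcal G\) be the event that, in addition, \(V(Y)\) is within distance \(1/2\) of \(\supp\nabla\Phi\). On \(\mathcal G\setminus\mathcal A\) the function \(\Phi(V(Y_t))\) is constant for \(\abs t\le n^{-1/3}\). Thus~\eqref{eq:deriv} yields
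\[
\one_{\mathcal G}\abs{\Phi(V(Y_t))-T(t)}\lesssim\one_{\mathcal A}\,\psi^d\abs t^d,\qquad\abs t\le n^{-1/3}.
\]
The event \(\mathcal A\) is independent of \(x\), and on \(\mathcal A\cap\{\abs x\le n^{-1/3}\}\) we have \(V(Y_x)\in N_\Phi\). Hence \(\Prob(\mathcal A)\le2q\). The event \(\abs x>n^{-1/3}\) contributes negligibly to all expectations, by Assumption~\ref{as:mom} and because the coefficients of \(T\) are \(\cO(n)\). With~\eqref{eq:cut} we conclude that
\[
\E\Phi(V(Y_x))=\E\one_{\mathcal G}T(x)+\cO\bigl((n^{-1/2}\psi)^dq+n^{-D-2}\bigr).
\]
The same holds for \(x'\), and \(\E\one_{\mathcal G}T(x)=\E\one_{\mathcal G}T(x')\) since \(\mathcal G\) and \(T\) depend only on \(Y\). It remains to sum the errors:
\[
\sum_{a,b}(n^{-1/2}\psi)^d\lesssim n^{9\xi-3/2}\bigl(n^{2-3/5}+n\bigr)+n^{6\xi-1}\bigl(n^{1-2/5}+1\bigr)\lesssim n^{-1/12}.\qedhere
\]
\end{proof}

\section{Estimates on the resolvent of the Ginibre ensemble}\label{sec:gauss}

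In this section we prove Proposition~\ref{prop:gauss}. We begin by recalling the Hessenberg reduction~\cite[Section 2]{KV}. Conjugate \(\wt X\) by an orthogonal or unitary map of the first \(n-1\) coordinates that sends the top \(n-1\) entries of the last column to a positive multiple of \(\ve_{n-1}\). By Gaussian invariance the remaining entries keep their joint law. Repeat this with the first \(n-2\) coordinates and column \(n-1\), and so on. All these maps fix \(\ve_n\). The result is a matrix \(H\) with independent entries such that
\begin{itemize}
\item \(H_{ji}\) is distributed as an entry of \(\wt X\) for \(i\le j\), and \(H_{ji}=0\) for \(i>j+1\);
\item \(b_j:=H_{j,j+1}\) is distributed as the norm of a vector of \(j\) entries of \(\wt X\).
\end{itemize}
We set \(b_n:=1\). By~\eqref{eq:burk}, for every fixed \(p\),
\begin{equation}\label{eq:b}
\norm{b_j^2-j/n}_p\lesssim n^{-1/2},\qquad 1\le j\le n.
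\end{equation}

Define \(y_1:=1\), and define \(y_{j+1}\) and \(\gamma_j\) for \(1\le j\le n\) by
\[
b_jy_{j+1}=zy_j-\sum_{i\le j}H_{ji}y_i=:zy_j(1+\gamma_j).
\]
Almost surely no \(y_j\) vanishes. The vector \(\bm y=(y_1,\dots,y_n)\) solves \((z-H)\bm y=y_{n+1}\ve_n\), and Cramer's rule for \(y_1\) gives \(\det(z-H)=b_1\cdots b_ny_{n+1}\). With \(t_j:=\sum_{i\le j}\abs{y_i/y_j}^2\) we thus have \(t_1=1\) and
\begin{equation}\label{eq:rec}
t_{j+1}=1+\frac{b_j^2\,t_j}{\abs z^2\abs{1+\gamma_j}^2},\qquad \norm{R\ve_n}^2=t_{n+1}-1,\qquad u(z)=\sum_{j=1}^n\log\abs{1+\gamma_j}.
\end{equation}
Let \(\cF_j\) be generated by the first \(j-1\) rows of \(H\), which determine \(y_1,\dots,y_j\). Given \(\cF_j\), the variable \(\gamma_j\) is independent of \(b_j\) and is a centred, possibly degenerate, Gaussian vector in \(\CC=\RR^2\) with
\begin{equation}\label{eq:var}
\E\bigl[\abs{\gamma_j}^2\bigm|\cF_j\bigr]=vt_j,\qquad v:=\frac1{n\abs z^2}.
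\end{equation}
We use nothing else about its covariance, so the real and complex cases need not be distinguished.

As in~\cite{SST}, it is enough to control one column of \(R\). Let \(\bm\omega\) be uniform on the unit sphere of \(\FF^n\) and independent of \(\wt X\). By invariance, \(\norm{R\bm\omega}\) and \(\norm{R\ve_n}\) have the same law. Given \(\wt X\), the variable \(\norm{R\bm\omega}^2\) has mean \(\norm R_\HS^2/n\) and second moment at most \(3\norm R_\HS^4/n^2\). By the Paley-Zygmund inequality it exceeds half of its mean with probability at least \(1/12\). Hence
\begin{equation}\label{eq:PZ}
\Prob(s(z)>1)\le12\Prob\bigl(t_{n+1}\ge n^{3/5}/2\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}(a)]
We show that, while it is small, \(t_j^{-1/2}\) spreads out like the modulus of a random walk. Put \(d_j:=1/t_j\) and \(g_j:=\sqrt{d_j}\gamma_j\), so that \(\E[\abs{g_j}^2\mid\cF_j]=v\). By~\eqref{eq:rec},
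\[
d_{j+1}=\frac{x_j}{1+x_j},\qquad x_j:=\frac{\abs z^2}{b_j^2}\abs[\big]{\sqrt{d_j}+g_j}^2.
\]
Let \(\delta:=n^{-12/25}\). By~\eqref{eq:b} we have \(b_j^2\le(1+\delta)\abs z^2\) with very high probability. Since \(x/(1+x)\ge\min\{x,\delta\}/(1+\delta)\) for \(x\ge0\), on this event
\begin{equation}\label{eq:walk}
d_{j+1}\ge(1+\delta)^{-2}\min\Bigl\{\abs[\big]{\sqrt{d_j}+g_j}^2,\delta\Bigr\}.
\end{equation}

Let \(g\) be a centred Gaussian vector in \(\RR^2\) whose covariance has eigenvalues \(v_1,v_2\) with \(v_1+v_2=v\). For \(a\in\RR^2\), written in the corresponding eigenbasis, and \(\theta>0\) we have
\begin{equation}\label{eq:laplace}
\E e^{-\abs{a+g}^2/\theta}=\prod_{i=1,2}\sqrt{\frac{\theta}{\theta+2v_i}}\,e^{-a_i^2/(\theta+2v_i)}\le\sqrt{\frac\theta{\theta+2v}}\,e^{-\abs a^2/(\theta+2v)}.
\end{equation}
Define \(\theta_0:=n^{-3/5}\) and \(\theta_{l+1}:=(1+\delta)^2\theta_l+2v\), and let \(m:=\lfloor1/\delta\rfloor\). For \(l\le m\) we have
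\[
2lv\le\theta_l\le e^2(\theta_0+2lv)\lesssim n^{-13/25},
\]
so \(\delta/\theta_l\gtrsim n^{1/25}\). Set \(\Lambda_j(\theta):=\theta^{-1/2}\E e^{-d_j/\theta}\). Using~\eqref{eq:walk}, and then~\eqref{eq:laplace} conditionally on \(\cF_j\) with \(\theta=(1+\delta)^2\theta_l\), we obtain
\[
\Lambda_{j+1}(\theta_l)\le(1+\delta)\Lambda_j(\theta_{l+1})+n^{-1},\qquad l<m.
\]
The last term accounts for the failure of~\eqref{eq:walk} and for the case that the minimum there equals \(\delta\). After \(m\) iterations we get \(\Lambda_{n+1}(\theta_0)\le e(\theta_m^{-1/2}+1)\lesssim n^{13/50}\). Therefore
\[
\Prob(d_{n+1}\le2\theta_0)\le e^2\theta_0^{1/2}\Lambda_{n+1}(\theta_0)\lesssim n^{-1/25},
\]
and the claim follows from~\eqref{eq:PZ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}(b)]
Write \(\abs z=1+\rho\) with \(\rho=n^{-1/2+\epsilon}\). In this regime the recursion for \(t_j\) is a contraction. Let \(E_1\) be the sure event, and define
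\[
E_j':=E_j\cap\{\abs{\gamma_j}\le1/2\},\qquad E_{j+1}:=E_j'\cap\{t_{j+1}\le\sqrt n\}.
\]
Then \(E_j\in\cF_j\), and on \(E_j\) the conditional variance~\eqref{eq:var} is at most \(n^{-1/2}\). In particular \(\Prob(E_j\setminus E_j')\lesssim e^{-c\sqrt n}\) for some \(c>0\).

Fix \(p\ge2\). For \(\abs\gamma\le1/2\) we have \(\abs{1+\gamma}^{-2p}=1-2p\Re\gamma+\cO(\abs\gamma^2)\). By the symmetry of \(\gamma_j\),
\[
\E\bigl[\abs{1+\gamma_j}^{-2p}\one_{E_j'}\bigm|\cF_j\bigr]\le\bigl(1+\cO(n^{-1/2})\bigr)\one_{E_j}.
\]
Let \(\mu_1:=1\) and \(\mu_{j+1}:=\norm{t_{j+1}\one_{E_j'}}_p\), so that \(\norm{t_j\one_{E_j}}_p\le\mu_j\). From~\eqref{eq:b} and~\eqref{eq:rec} we obtain
\[
\mu_{j+1}\le1+\frac{j/n+\cO(n^{-1/2})}{(1+\rho)^2}\mu_j\le1+(1-\kappa_j)\mu_j,\qquad\kappa_j:=\frac12\Bigl(1-\frac jn+\rho\Bigr).
\]
Since \(\kappa_j\in(0,1)\) decreases in \(j\), induction gives \(\max\{\mu_j,\mu_{j+1}\}\le1/\kappa_j\le2/\rho\) for \(j\le n\). Markov's inequality now yields \(\Prob(E_j'\setminus E_{j+1})\le(2n^{-\epsilon})^p\). As \(p\) is arbitrary, \(E_{n+1}\) holds with very high probability. By~\eqref{eq:PZ} this proves the bound on \(s(z)\).

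The martingale differences \(\gamma_j':=\gamma_j\one_{E_j}\) satisfy
\[
\sum_j\norm{\gamma_j'}_{2p}^2\lesssim\sum_j\frac{\mu_j}n\le\sum_j\frac1{n\kappa_j}\lesssim\log n.
\]
On \(E_{n+1}\) we have \(\abs{u(z)}\le\abs{\sum_j\gamma_j'}+\sum_j\abs{\gamma_j'}^2\). Hence \(\norm{u(z)\one_{E_{n+1}}}_p\lesssim\log n\) by~\eqref{eq:burk}, and Markov's inequality gives the bound on \(u(z)\).
\end{proof}

\section{Edge universality}\label{sec:univ}

Let \(z_1,\dots,z_k\), \(B\) and \(F\) be as in Theorem~\ref{thm:main}. Define
\[
S_F(X):=\sum_{i_1,\dots,i_k=1}^nF\bigl(\sqrt n(\sigma_{i_1}-z_1),\dots,\sqrt n(\sigma_{i_k}-z_k)\bigr),
\]
and let \(S_F^*(X)\) be the same sum restricted to distinct indices.

\begin{proposition}\label{prop:main}
For all \(X,X'\in\cX\) we have \(\abs{\E S_F(X)-\E S_F(X')}\lesssim n^{-1/60}\norm F_{C^{2k}}\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
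By inclusion-exclusion, \(S_F^*\) is a linear combination of sums in which certain indices are set equal and no other restriction is made. If \(i_j=i_l\) is imposed while \(z_j\ne z_l\), the sum vanishes for large \(n\). Every other sum has the form \(S_{F'}\), where \(F'\) is the restriction of \(F\) to a diagonal. Hence Proposition~\ref{prop:main} also holds for \(S_F^*\).

We take \(X'=\wt X\), except that we replace the last row by zero if \(\FF=\RR\) and \(n\) is odd. Appendix~\ref{app:gin} shows that
\begin{equation}\label{eq:ginrate}
\E S_F^*(X')=\int_{\CC^k}F(\bm w)\,p_{\bm z}^{(\infty,\Gin(\FF))}(\bm w)\dd\bm w+\cO\bigl(n^{-1/4}\norm F_\infty\bigr).
\end{equation}
The theorem follows, since \(\int F(\bm w)p_k^{(n)}(\bm z+\bm w/\sqrt n)\dd\bm w=(1+\cO(n^{-1}))\E S_F^*(X)\).
\end{proof}

To prove Proposition~\ref{prop:main} we need the following a priori bound, whose proof is given in Section~\ref{sec:apriori}.

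\begin{lemma}\label{lem:apriori}
Fix \(p\ge1\) and \(0<\xi<1\). Let \(X\in\cX\) and \(\abs{z_0}=1\). With very high probability, the function \(w\mapsto u(z_0+w/\sqrt n)\) has norm at most \(n^\xi\) in \(L^p(B)\).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume \(\norm F_{C^{2k}}\le1\) and put \(u_j(w):=u(z_j+w/\sqrt n)\), \(s_j(w):=s(z_j+w/\sqrt n)\). Applying~\eqref{eq:green} in each variable, we find
\begin{equation}\label{eq:SF}
S_F(X)=\frac1{(2\pi)^k}\int_{B^k}(\Delta_{w_1}\cdots\Delta_{w_k}F)(\bm w)\prod_{j=1}^ku_j(w_j)\dd\bm w.
\end{equation}
Let \(\xi:=1/(300k)\). Fix a smooth function \(\vartheta\colon\RR\to[0,1]\) that equals one on \([-1,1]\) and vanishes outside \((-2,2)\). Define
\[
\wh u_j:=u_j\,\vartheta(n^{-2\xi}u_j)\,\vartheta(s_j/2),
\]
with the value zero at eigenvalues. Let \(\wh S_F(X)\) be the right side of~\eqref{eq:SF} with \(\wh u_j\) in place of \(u_j\). For fixed \(\bm w\), the product \(\prod_j\wh u_j(w_j)\) has the form required in Proposition~\ref{prop:swap}, with \(L=4\) and \(\norm\Phi_{C^3}\lesssim n^{2k\xi}\). Using \(q\le1\) and integrating over \(\bm w\), we get
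\begin{equation}\label{eq:hat}
\abs{\E\wh S_F(X)-\E\wh S_F(X')}\lesssim n^{2k\xi-1/12}\le n^{-1/60}.
\end{equation}

It remains to remove the cutoffs. Proposition~\ref{prop:swap} with \(\Phi(u,s)=\vartheta(s)\), together with Proposition~\ref{prop:gauss}(a), gives
\[
\Prob(s_j(w)>2)\le1-\E\vartheta(s_j(w))\lesssim n^{-1/25},\qquad w\in B.
\]
Let \(\Omega\) be the event that \(\norm{u_j}_{L^{1/\xi}(B)}\le n^\xi\) for all \(j\). By Lemma~\ref{lem:apriori} it holds with very high probability. On \(\Omega\) the set \(\{w\in B:\abs{u_j(w)}>n^{2\xi}\}\) has area at most \(n^{-1}\). By Fubini's theorem, the area \(\alpha_j\) of \(\{w\in B:\wh u_j(w)\ne u_j(w)\}\) therefore satisfies \(\E\one_\Omega\alpha_j\lesssim n^{-1/25}\).

Since \(\abs{\wh u_j}\le\abs{u_j}\), the Cauchy-Schwarz inequality gives \(\norm{u_j-\wh u_j}_{L^1(B)}\lesssim n^\xi\alpha_j^{1/2}\) on \(\Omega\). Replacing the factors in~\eqref{eq:SF} one by one, we conclude that
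\[
\E\one_\Omega\abs{S_F(X)-\wh S_F(X)}\lesssim n^{k\xi}\sum_j(\E\one_\Omega\alpha_j)^{1/2}\lesssim n^{k\xi-1/50}=n^{-1/60}.
\]
The complement of \(\Omega\) is negligible, because \(\abs{S_F}\le n^k\) and \(\abs{\wh S_F}\lesssim n^{2k\xi}\) deterministically. The same bounds hold for \(X'\). Together with~\eqref{eq:hat} they prove the proposition.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:apriori}}\label{sec:apriori}
Set \(\epsilon:=\xi/6\), \(\rho:=n^{-1/2+\epsilon}\), \(z_*:=(1+\rho)z_0\) and \(M:=n^{3\epsilon}\). Consider the holomorphic function
\[
f(\zeta):=\det\Bigl(1-\frac X{z_*+\rho\zeta}\Bigr),\qquad\abs\zeta\le5.
\]
We first show that with very high probability
\begin{equation}\label{eq:twosided}
\abs{f(0)}\ge e^{-M},\qquad\sup_{\abs\zeta\le4}\abs{f(\zeta)}\le e^M.
\end{equation}

\subsubsection*{Lower bound}
Let \(V(Y)=(u(z_*),s(z_*))\), computed for the matrix \(Y\). For a fixed integer \(l\ge0\) put
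\[
A_l:=\{(u,s)\in\RR^2:u\ge-n^\epsilon-l,\ s\le1+l\},\qquad q_l:=\sup_{Y\in\cX}\Prob(V(Y)\notin A_l).
\]
Choose a smooth \(\Phi\) with \(\one_{A_{l+2}}\le\Phi\le\one_{A_{l+3}}\) and \(\norm\Phi_{C^3}\lesssim1\). Then \(N_\Phi\) is disjoint from \(A_l\). By Proposition~\ref{prop:gauss}(b) we have \(1-\E\Phi(V(\wt X))\lesssim n^{-D}\) for any fixed integer \(D\). Proposition~\ref{prop:swap} thus gives
\[
q_{l+3}\le\sup_{Y\in\cX}\bigl(1-\E\Phi(V(Y))\bigr)\lesssim n^{-1/12}q_l+n^{-D}.
\]
Starting from \(q_0\le1\), after \(12D\) steps we reach \(q_{36D}\lesssim n^{-D}\). This proves the first bound in~\eqref{eq:twosided}.

\subsubsection*{Upper bound}
Expanding in principal minors, we have
\[
\det(1-X/z)=\sum_{I\subset\{1,\dots,n\}}(-z)^{-\abs I}\sum_{\pi}\sgn(\pi)\prod_{i\in I}x_{i\pi(i)},
\]
where \(\pi\) runs over the permutations of \(I\). Different pairs \((I,\pi)\) give products over different sets of independent centred entries, so these products are orthogonal in \(L^2\). For \(\abs z\ge1-4\rho\) it follows that
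\[
\E\abs{\det(1-X/z)}^2\le\sum_{j=0}^n\frac{n!}{(n-j)!\,n^j}\abs z^{-2j}\le\sum_{j=0}^n\exp\Bigl(-\frac{j(j-1)}{2n}+10j\rho\Bigr)\le e^{\cO(n^{2\epsilon})}.
\]
By subharmonicity, \(\sup_{\abs\zeta\le4}\abs f^2\lesssim\int_{\abs\zeta\le5}\abs f^2\). Markov's inequality now gives the second bound in~\eqref{eq:twosided}.

\subsubsection*{Integrability of the logarithm}
Assume~\eqref{eq:twosided}. By Jensen's formula, \(f\) has at most \(2M/\log(4/3)\) zeros \(a_i\) in the disc \(\abs\zeta<3\). Dividing out the Blaschke factors, we write
\[
\log\abs{f(\zeta)}=h(\zeta)+\sum_i\log\abs*{\frac{3(\zeta-a_i)}{9-\overline{a_i}\zeta}},
\]
with \(h\) harmonic in this disc. We have \(h\le M\) by the maximum principle, and \(h(0)\ge\log\abs{f(0)}\ge-M\). Harnack's inequality for \(M-h\) shows that \(\abs h\lesssim M\) on \(\abs\zeta\le2\). Each term of the sum lies between \(\log(\abs{\zeta-a_i}/6)\) and zero, so its \(L^p\) norm on \(\abs\zeta\le2\) is \(\cO(1)\). Hence \(\log\abs f\) has \(L^p\) norm \(\cO(M)\) on \(\abs\zeta\le2\).

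Finally, \(z_0+B/\sqrt n\) is contained in the disc \(\abs{z-z_*}\le2\rho\). After rescaling, the norm in Lemma~\ref{lem:apriori} is therefore \(\cO((n\rho^2)^{1/p}M)=\cO(n^{5\epsilon})\), which is less than \(n^\xi\). \qed

\appendix
\section{Rate of convergence for the Ginibre ensemble}\label{app:gin}

Here we derive~\eqref{eq:ginrate} from the explicit formulas. Apart from a possible zero, the eigenvalues of \(\sqrt nX'\) are those of an \(N\times N\) matrix of standard Gaussians. In the complex case \(N=n\), and we put \(m:=N-1\). In the real case \(N\in\{n-1,n\}\) is even, and we put \(m:=N-2\). Let \(P_m(t):=\sum_{j\le m}t^j/j!\) and
\[
K(\zeta,\zeta'):=e^{-(\abs\zeta^2+\abs{\zeta'}^2)/2}P_m(\zeta\zeta'),\qquad\varphi(\zeta):=\frac{n^{1/4}}{\sqrt{m!}}\,\zeta^me^{-\abs\zeta^2/2}.
\]
We consider points \(\zeta=\sqrt nz+w\) and \(\zeta'=\sqrt nz'+w'\), where \(w,w'\in B\) and \(z,z'\) are among the \(z_j\) and their conjugates. We say that a quantity \emph{converges} if it is within \(\cO(n^{-1/4})\) of a bounded function of these variables that does not depend on \(n\). It suffices to show that the correlation functions converge in this sense, since the limit of \(\E S_F^*(X')\) along even \(n\) is by definition the integral in~\eqref{eq:ginrate}.

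Put \(\omega(\zeta):=e^{\ii\sqrt n\Im(\bar zw)}\) and \(\tau:=zz'\). We have
\begin{align}
\frac{\varphi(\zeta)}{z^m\omega(\zeta)}&=(2\pi)^{-1/4}e^{-(\abs w^2+\bar z^2w^2)/2}+\cO(n^{-1/2}),\label{eq:A1}\\
\frac{K(\zeta,\zeta')}{\omega(\zeta)\omega(\zeta')}&=\frac12e^{ww'-(\abs w^2+\abs{w'}^2)/2}\erfc\Bigl(\frac{z'w+zw'}{\sqrt2}\Bigr)+\cO(n^{-1/2})&&\text{if }\tau=1,\label{eq:A2}\\
\sqrt nK(\zeta,\zeta')&=\frac\tau{\tau-1}\varphi(\zeta)\varphi(\zeta')+\cO(n^{-1/2})&&\text{if }\tau\ne1.\label{eq:A3}
\end{align}
Indeed,~\eqref{eq:A1} is Stirling's formula. For~\eqref{eq:A2}, let \(Q(t):=e^{-t}P_m(t)\). The Berry-Esseen theorem for the Poisson law gives \(Q(n)=\frac12+\cO(n^{-1/2})\), and we integrate
\[
Q'(t)=-e^{-t}t^m/m!=-(2\pi n)^{-1/2}\bigl(e^{-x^2/2}+\cO(n^{-1/2})\bigr),\qquad t=n+\sqrt nx.
\]
For~\eqref{eq:A3} we use Taylor's formula \(P_m(t)=e^t-\frac{t^{m+1}}{m!}\int_0^1(1-x)^me^{xt}\dd x\) at \(t=n\tau+\cO(\sqrt n)\). Since \(\Re\tau<1\), the term \(e^t\) contributes an exponentially small amount to \(K\), and the integral equals \((1+\cO(n^{-1/2}))/(n(1-\tau))\).

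\subsubsection*{Complex case}
The correlation functions are \(\det[\pi^{-1}K(\zeta_i,\overline{\zeta_j})]_{i,j}\), see~\cite{Gin}. The phases cancel in the determinant because \(\omega(\bar\zeta)=1/\omega(\zeta)\). Convergence follows from~\eqref{eq:A1}--\eqref{eq:A3}.

\subsubsection*{Real case}
Split \(S_F^*\) according to which eigenvalues are real, which lie in the lower half-plane, and which are conjugate to each other. This writes \(\E S_F^*(X')\) as a finite sum of integrals of \(F\) against the joint correlation functions of the eigenvalues on the real line and in the upper half-plane. By~\cite[Sections 6--7 and Theorem 8]{BS}, for even \(N\) these are Pfaffians with \(2\times2\) blocks
\[
\begin{pmatrix}\mathsf D(\zeta,\zeta')&\mathsf S(\zeta,\zeta')\\-\mathsf S(\zeta',\zeta)&\mathsf I(\zeta,\zeta')+\frac12\sgn(\zeta-\zeta')\one(\zeta,\zeta'\in\RR)\end{pmatrix}.
\]
After dropping unimodular factors that cancel in the Pfaffian,
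\[
\mathsf D(\zeta,\zeta')=\frac{\lambda(\zeta)\lambda(\zeta')}{\sqrt{2\pi}}(\zeta'-\zeta)K(\zeta,\zeta'),\qquad \lambda(\zeta):=e^{(\Im\zeta)^2}\erfc\bigl(\sqrt2\abs{\Im\zeta}\bigr)^{1/2}.
\]
The kernel \(\mathsf S\) is obtained by applying the operator \(\mathcal E\) to the second variable of \(\mathsf D\), and \(\mathsf I\) by applying it to both variables. Here \(\mathcal Eg(\zeta)=\ii g(\bar\zeta)\) for \(\Im\zeta>0\), and \(\mathcal Eg(x)=\frac12\int_\RR\sgn(y-x)g(y)\dd y\) for real \(x\). From the identity \(P_m'(t)=P_m(t)-t^m/m!\) and the evenness of \(m\) we get
\begin{equation}\label{eq:S}
\mathsf S(\zeta,x)=\frac{\lambda(\zeta)}{\sqrt{2\pi}}\Bigl(K(\zeta,x)+\frac{\zeta\varphi(\zeta)}{\sqrt n}\int_0^x\varphi(y)\dd y\Bigr),\qquad x\in\RR.
\end{equation}
Up to constant factors and the sign term, every entry of the Pfaffian is thus a value of \(\mathsf D\), a value of~\eqref{eq:S}, or \(\mathsf I(x,x')=\frac12\int_\RR\sgn(y-x)\mathsf S(y,x')\dd y\) with real \(x,x'\). The phases \(\omega\) cancel again: they equal one at real points, and the two rows belonging to a non-real point carry opposite phases.

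If \(z=\pm1\), then \(\lambda(\zeta)=\lambda(w)\) and \(z^m=1\). Otherwise \(\lambda(\zeta)=(2\pi n)^{-1/4}\abs{\Im z}^{-1/2}(1+\cO(n^{-1/2}))\). By~\eqref{eq:A1}--\eqref{eq:A3}, the quotient \(\mathsf D(\zeta,\zeta')/(\omega(\zeta)\omega(\zeta'))\) therefore converges if \(\tau=1\) or if \(z,z'\) are both real. In all other cases it is \(\cO(n^{-1/4})\).

It remains to treat the integrals over \(y\). For real \(y\) and \(x'\) we have \(\abs{K(y,x')}\le e^{-(\abs y-\abs{x'})^2/2}\). We also have \(\abs{\varphi(y)}\lesssim e^{-(\abs y-\sqrt m)^2/2}\), because \((\log\varphi)''\le-1\) on \((0,\infty)\) and the maximum is at \(\sqrt m\). The integrals can therefore be restricted to \(y=\pm\sqrt n+w\) with real \(\abs w\le\log n\). In this range the computations above give~\eqref{eq:A1}--\eqref{eq:A3} with errors larger only by a power of \(\log n\). Hence \(\int_0^x\varphi\), \(\mathsf S(\zeta,x)/\omega(\zeta)\) and \(\mathsf I(x,x')\) converge. This proves~\eqref{eq:ginrate}. \qed

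\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger, \emph{Spectral radius of random matrices with independent entries}, Probab. Math. Phys. \textbf{2} (2021), arXiv:1907.13631.

\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022).

\bibitem{BS} A.~Borodin and C.~D.~Sinclair, \emph{The Ginibre ensemble of real random matrices and its scaling limits}, Comm. Math. Phys. \textbf{291} (2009), arXiv:0805.2986.

\bibitem{CCEJ} A.~Campbell, G.~Cipolloni, L.~Erd\H{o}s and H.~C.~Ji, \emph{On the spectral edge of non-Hermitian random matrices}, arXiv:2404.17512.

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder, \emph{Edge universality for non-Hermitian random matrices}, Probab. Theory Related Fields \textbf{179} (2021), arXiv:1908.00969.

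\bibitem{CES2} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder, \emph{Optimal lower bound on the least singular value of the shifted Ginibre ensemble}, Probab. Math. Phys. \textbf{1} (2020), arXiv:1908.01653.

\bibitem{DNV} Y.~Do, O.~Nguyen and V.~Vu, \emph{Roots of random polynomials with coefficients of polynomial growth}, Ann. Probab. \textbf{46} (2018).

\bibitem{DY} S.~Dubova and K.~Yang, \emph{Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries}, arXiv:2402.10197.

\bibitem{EX} L.~Erd\H{o}s and Y.~Xu, \emph{Small deviation estimates for the largest eigenvalue of Wigner matrices}, Bernoulli \textbf{29} (2023).

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. \textbf{229} (2012).

\bibitem{Gin} J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. \textbf{6} (1965).

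\bibitem{Gir} V.~L.~Girko, \emph{The circular law}, Teor. Veroyatnost. i Primenen. \textbf{29} (1984).

\bibitem{He} Y.~He, \emph{Edge universality of sparse Erd\H{o}s-R\'enyi digraphs}, arXiv:2304.04723.

\bibitem{KV} M.~Krishnapur and B.~Vir\'ag, \emph{The Ginibre ensemble and Gaussian analytic functions}, Int. Math. Res. Not. (2014), arXiv:1112.2457.

\bibitem{MO} A.~Maltsev and M.~Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429.

\bibitem{NV} H.~H.~Nguyen and V.~Vu, \emph{Normal vector of a random hyperplane}, Int. Math. Res. Not. (2018).

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Delocalization of eigenvectors of random matrices with independent entries}, Duke Math. J. \textbf{164} (2015), arXiv:1306.2887.

\bibitem{SST} A.~Sankar, D.~A.~Spielman and S.-H.~Teng, \emph{Smoothed analysis of the condition numbers and growth factors of matrices}, SIAM J. Matrix Anal. Appl. \textbf{28} (2006).

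\bibitem{Sos} A.~Soshnikov, \emph{Universality at the edge of the spectrum in Wigner random matrices}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem{TV10} T.~Tao and V.~Vu, \emph{Smooth analysis of the condition number and the least singular value}, Math. Comp. \textbf{79} (2010).

\bibitem{TV11} T.~Tao and V.~Vu, \emph{Random matrices: universality of local eigenvalue statistics}, Acta Math. \textbf{206} (2011).

\bibitem{TV15} T.~Tao and V.~Vu, \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. \textbf{43} (2015), arXiv:1206.1893.

\end{thebibliography}

\end{document}
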